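\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Systematic Scan at Criticality]{The Mixing Time of Systematic Scan for the Mean-Field Potts Model at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let each of $n$ sites carry one of $q$ colors, and update the sites in a fixed cyclic order by the heat-bath rule of the mean-field Potts model at inverse temperature $\beta$. Blanca and Rafid showed that order $\log n$ sweeps mix this chain when $\beta$ is below the spinodal point $\beta_s$. They conjectured that at $\beta_s$ the mixing time is a power of $n$ and there is no cutoff. We prove the conjecture for every $q$. The mixing time is of order $n^{1/3}$ sweeps if $q\ge3$ and of order $n^{1/2}$ sweeps if $q=2$, and we identify the limit of the total variation distance on these scales. For $q=2$ and every $\beta>\beta_s$, we also determine the mixing time up to a factor $1+o(1)$. The proofs treat the scan as a random walk excited by its recent history.
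\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A Gibbs sampler may pick the site to be updated at random, or it may visit the sites in a fixed cyclic order. The first version, Glauber dynamics, is reversible and has a large literature; see \cite{LP}. The second, systematic scan, is widely used in practice, but sharp results about it are scarce; see \cite{DR}, \cite{GM} and the references there.

We study systematic scan for the mean-field Potts model. Let $q\ge2$ and $\beta>0$, and define a probability measure on $\{1,\dots,q\}^n$ by
$$
\mu(\sigma)\propto\exp\Big(\frac\beta n\sum_{u<w}1_{\{\sigma_u=\sigma_w\}}\Big).
$$
An \emph{update} resamples one site from its conditional law under $\mu$, given the other sites. A \emph{sweep} updates the sites $1,\dots,n$ in turn. By symmetry, any other order gives the same chain. Let $d_n(r)$ be the total variation distance from $\mu$ after $\lfloor r\rfloor$ sweeps, maximized over the initial configuration. Put
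$$
G(x)=\frac{e^{\beta x}}{e^{\beta x}+(q-1)e^{\beta(1-x)/(q-1)}},\qquad
\beta_s=\sup\{\beta: G(x)<x\ \text{on}\ (\tfrac1q,1)\}.
$$
If $q=2$, then $\beta_s=2$. If $q\ge3$ and $\beta=\beta_s$, then $G$ has exactly one fixed point $\alpha$ in $(\frac1q,1)$, and $\alpha>\frac12$.

At $\beta_s$, Glauber dynamics needs order $n^{3/2}$ updates if $q=2$ \cite{LLP} and order $n^{4/3}$ updates if $q\ge3$ \cite{C}. Above $\beta_s$ its sharp asymptotics are known \cite{BH}, \cite{KL}. For systematic scan, Blanca and Rafid \cite{BR} proved cutoff at a multiple of $\log n$ sweeps when $\beta<\beta_s$. They noted that the comparison theorems of \cite{GM}, which lose polynomial factors, imply exponentially slow mixing when $\beta>\beta_s$. For $\beta=\beta_s$ they conjectured a mixing time $\Theta(n^c)$, for some $c<1$, without cutoff. Our first two theorems prove this. In both, $W$ is a standard Brownian motion.

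\begin{theorem}\label{potts}
Let $q\ge3$ and $\beta=\beta_s$. Let $\mathcal T$ be the time taken by the diffusion
\begin{equation}\label{sde2}
dY=-\frac{2\alpha-1}{\alpha(1-\alpha)}\,Y^2\,dt+2\sqrt{\alpha(1-\alpha)}\,dW
\end{equation}
to pass from $+\infty$ to $-\infty$; that is, $\mathcal T$ is the sum over $j\in\mathbb Z$ of independent passage times from $j+1$ to $j$. Then $0<\mathcal T<\infty$ a.s., $\mathcal T$ has no atoms, and
$$
\lim_{n\to\infty}d_n(tn^{1/3})=P(\mathcal T>t),\quad t>0.
$$
\end{theorem}

\begin{theorem}\label{ising}
Let $q=2$ and $\beta=2$. Let $\Pi_t$ be the transition kernel of
\begin{equation}\label{sde3}
dY=-\tfrac23Y^3\,dt+2\,dW,
\end{equation}
and let $\pi(dy)\propto e^{-y^4/12}dy$ be its invariant law. Then
$$
\lim_{n\to\infty}d_n(tn^{1/2})=\Psi(t):=\sup_{y\in\mathbb R}\|\Pi_t(y,\cdot)-\pi\|,\quad t>0.
$$
The function $\Psi$ is continuous, with $\Psi(0+)=1$ and $\Psi(\infty)=0$.
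\end{theorem}

\noindent\textbf{Remark 1.} In both theorems the limit descends continuously from 1 to 0. Thus the mixing time is $\Theta(n^{1/3})$ sweeps for $q\ge3$ and $\Theta(n^{1/2})$ sweeps for $q=2$, and there is no cutoff.

\noindent\textbf{Remark 2.} The constant found in \cite{BR} shows that below $\beta_s$ the scan is at least twice as fast as Glauber dynamics, in line with a folklore conjecture recorded there. Computing the drift and variance of Glauber dynamics over $n$ updates gives \eqref{sde2} and \eqref{sde3} with both coefficients of the generator halved. So at $\beta_s$ the limiting diffusions differ in speed by exactly a factor of two.

\medskip

We turn to low temperatures, for $q=2$. Let $b=\beta/2>1$, and let $m$ and $\lambda$ be the positive solutions of
$$
m=\tanh(bm),\qquad \lambda=b(1-e^{-\lambda}).
$$
Put $\phi(y)=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y)$ and $H=\frac12bm^2-\phi(m)>0$.

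\begin{theorem}\label{low}
Let $q=2$ and $\beta>2$, and let
$$
T_n=\frac{2\pi}\lambda\sqrt{\frac{b-1}{1-b(1-m^2)}}\;e^{nH}.
$$
Then $\lim_{n\to\infty}d_n(tT_n)=\frac12e^{-2t}$ for all $t>0$. In particular, for $\epsilon<\frac12$ the $\epsilon$-mixing time is $(1+o(1))\frac12T_n\log\frac1{2\epsilon}$ sweeps.
\end{theorem}

\noindent\textbf{Remark 1.} The proof shows that $T_n$ is asymptotically the mean number of sweeps needed to pass from one phase to the other. For heat-bath Glauber dynamics, the Eyring--Kramers formula (see \cite[Chapter 13]{BH}) is the same expression with $b-1$ in place of $\lambda$. Since $1+\frac\lambda2<b<1+\lambda$, the speed-up $\lambda/(b-1)$ lies strictly between 1 and 2. It tends to 2 as $\beta\downarrow2$ and to 1 as $\beta\to\infty$. Thus the twofold speed-up fails at every temperature below the critical one.

\noindent\textbf{Remark 2.} We do not determine the corresponding prefactor for $q\ge3$.

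\medskip

Our starting point is Pinsky's paper \cite{P} on a random walk whose next step depends on how many of its last $N$ steps went to the right. He showed that the Markov chain of the last $N$ steps has an explicit invariant measure, constant on the level sets of that count, and from it he computed the speed of the walk. For $q=2$, the sequence of colors chosen by the scan is exactly such a walk, with $N=n-1$ and $N$ thresholds, and his invariant measure is a marginal of $\mu$. For $q\ge3$, each color can be compared with such a walk. We use this structure to study time scales rather than the speed. In particular, constancy on level sets gives an exact formula for the flux between the two phases.

Several other ingredients have precedents. Sliding averages for the scan appear in \cite{BR}, and comparison with $G$ appears in \cite{C} and \cite{BR}. Lemma \ref{smooth} is a generalized coupling in the spirit of \cite{HMS}; a one-sweep entropy bound of this kind is in \cite{BR}. The flux identity is a form of Chandler's reactive flux formula \cite{Ch}. That the growth rate at the saddle enters the prefactor is familiar from other non-reversible models \cite{LS}.

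Section \ref{window} sets up the chain of recent updates, and section \ref{slow} isolates its slow variable near a degenerate fixed point. Theorems \ref{potts}, \ref{ising} and \ref{low} are proved in sections \ref{pf1}, \ref{pf2} and \ref{pf3}.

We close this section by verifying the facts we need about $G$. One has $G(x)<x$ if and only if $\frac{\beta q}{q-1}(x-\frac1q)<\ell(x):=\log\frac{(q-1)x}{1-x}$. So $\frac{\beta_sq}{q-1}$ is the infimum of the slopes of the chords of $\ell$ going right from $(\frac1q,0)$. The function $\ell$ is strictly concave on $(0,\frac12]$, strictly convex on $[\frac12,1)$, and tends to infinity at 1. For $q=2$ the infimum is $\ell'(\frac12)=4$. For $q\ge3$ it is smaller than $\ell'(\frac1q)=\frac{q^2}{q-1}$, and it is attained at a single point $\alpha>\frac12$, where it equals $\ell'(\alpha)$. Using $G'=\frac{\beta q}{q-1}G(1-G)$, we obtain, at $\beta=\beta_s$,
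\begin{equation}\label{Gfacts}
\beta_s=\frac{q-1}{q\alpha(1-\alpha)}<q,\qquad G'(\alpha)=1,\qquad G''(\alpha)=-\frac{2\alpha-1}{\alpha(1-\alpha)},
\end{equation}
and $G(x)<x$ for $x\in(\frac1q,1]$, $x\neq\alpha$.

\section{The window chain and its invariant measure}\label{window}

From now on, time is counted in updates. Let $\xi_{-n+1},\dots,\xi_0$ be the initial colors, listed in the order of the scan. Let $\xi_t$ be the color chosen at update $t$, and let $\mathcal F_t$ be the history up to time $t$. Put
$$
I_t=\{t-n+1,\dots,t-1\},\qquad S^i_t=\frac1n\#\{u\in I_t:\xi_u=i\}.
$$
Then
$$
P(\xi_t=i\mid\mathcal F_{t-1})=g_i(S_t),\qquad g_i(S)=\frac{e^{\beta S^i}}{\sum_je^{\beta S^j}}.
$$
The window $Z_t=(\xi_{t-n+1},\dots,\xi_t)$ is a time-homogeneous Markov chain, whose kernel we call $Q$. The configuration after $r$ sweeps is $Z_{rn}$.

\begin{proposition}\label{inv}
The measure $\mu$ is invariant for $Q$. In the stationary chain, the word $(\xi_u)_{u\in I_t}$ is uniformly distributed given its color counts. Given this word, $\xi_{t-n}$ and $\xi_t$ are independent with common law $g(S_t)$.
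\end{proposition}

\begin{proof}
The measure $\mu$ is constant on the level sets of the color counts. If $Z_{t-1}$ has law $\mu$, then $\xi_{t-n}$ has conditional law $g(S_t)$, and $\xi_t$ is drawn independently from the same law. So $(\xi_t,\xi_{t-n+1},\dots,\xi_{t-1})$ has law $\mu$, and so does its rotation $Z_t$.
\end{proof}

Throughout, $n$ is large and times are rounded to integers. The positive constants $C,c$ do not depend on $n$ or on the initial configuration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-a})$ for every $a$.

For an adapted sequence $\{x_t\}_{t>-n}$ in $[-1,1]$, we write
$$
s_t=\frac1n\sum_{u\in I_t}x_u,\qquad p_t=E(x_t\mid\mathcal F_{t-1}),\qquad\delta=n^{-1/2}\log n.
$$
Let $\mathcal E$ be the event that $|\sum_{u\in J}(x_u-p_u)|\le\delta n$ for every interval $J\subset[1,n^3]$ of at most $n$ integers. When several sequences are in use, $\mathcal E$ refers to all of them. By Azuma's inequality, $\mathcal E$ holds w.o.p. On $\mathcal E$,
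\begin{equation}\label{avg}
\Big|s_t-\frac1{n-1}\sum_{u\in I_t}p_u\Big|\le\delta+\frac1n,\qquad n\le t\le n^3.
\end{equation}
We will apply the next lemma through \eqref{avg}, with $\Gamma$ equal to the relevant mean-field map plus $2\delta$. It has an obvious mirror image for lower bounds.

\begin{lemma}\label{comp}
Let $\Gamma$ be nondecreasing, with $\Gamma(x)\le x$ for some $x$. Suppose that $s_u\le x$ for $u\in I_{t_0}$, and that $s_t\le\max_{u\in I_t}\Gamma(s_u)$ for $t_0\le t\le n^3$. Then $s_t$ is at most the iterate $\Gamma^{j+1}(x)$, for $j\ge0$ and $t_0+jn\le t\le n^3$.
\end{lemma}

\begin{proof}
Induction on $t$ gives $s_t\le\Gamma(x)\le x$ for $t\ge t_0$. Now repeat the argument with $\Gamma(x)$ and $t_0+n$ in place of $x$ and $t_0$.
\end{proof}

For two copies of the chain, let $D_t=\#\{u\in I_t:\xi_u\ne\xi'_u\}$.

\begin{lemma}\label{contr}
Couple two copies so that at each update they agree with maximal probability. Fix $\theta<1$ and let $\mathcal G\in\mathcal F_{t_0}$. Suppose that, outside an event of probability $O(n^{-2})$, on $\mathcal G$ one has $\|g(S_t)-g(S_t')\|\le\theta D_t/n$ for $t_0<t\le t_0+n\log^2n$. Then the probability that $\mathcal G$ occurs and $Z\ne Z'$ at time $t_0+n\log^2n$ tends to 0.
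\end{lemma}

\begin{proof}
The numbers $a_t=P(\mathcal G,\xi_t\ne\xi_t')$ satisfy $a_t\le\theta\max_{u\in I_t}a_u+O(n^{-2})$. Hence $a_t\le\theta^{\lfloor(t-t_0)/n\rfloor}+O(n^{-2})$. Sum this over the last $n$ times.
\end{proof}

\section{The slow variable}\label{slow}

Define
$$
A_t=\frac2{n^2}\sum_{u=t-n+1}^t(u+n-1-t)\,x_u .
$$
The weight of $x_u$ counts the future updates that it will influence. Direct calculation gives
\begin{equation}\label{Aid}
A_t-A_{t-1}=\frac2n(x_t-s_t)-\frac{2x_t}{n^2},\qquad
s_t-A_{t-1}=\frac1n\sum_{u\in I_t}c_ux_u,
\end{equation}
where $c_u=\frac{2(t-u)}n-1$. Note that $\sum_{I_t}c_u=0$ and $\frac1n\sum_{I_t}|c_u|\le\frac12$.

\begin{lemma}\label{slave}
Let $\gamma\ge\delta$ and $1\le t_0\le t'\le n^3$. Suppose that $\mathcal E$ holds and that $|p_u-s_u|\le\gamma$ on $[t_0,t']$. Then $A$ varies by at most $C\gamma$ over any $n$ consecutive times in $[t_0,t']$, and
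$$
|s_t-A_{t-1}|\le C\big(\gamma+2^{-(t-t_0)/n}\big),\qquad t_0\le t\le t'.
$$
\end{lemma}

\begin{proof}
The first claim follows by summing the first identity in \eqref{Aid}. Let $t\ge t_0+n$. In the second identity, summation by parts lets us replace $x_u$ by $p_u$ at a cost $O(\delta)$. We then replace $p_u$ by $s_u$ at a cost $O(\gamma)$. Since $\sum c_u=0$, the first claim shows that $\frac1n\sum c_uA_{u-1}=O(\gamma)$. Therefore
$$
|s_t-A_{t-1}|\le\tfrac12\max_{u\in I_t}|s_u-A_{u-1}|+C\gamma,
$$
and iteration completes the proof.
\end{proof}

Now suppose that
\begin{equation}\label{hyp}
|p_t-s_t-f(s_t)|\le n^{-9/10},
\end{equation}
in one of the following two cases.
\begin{itemize}
\item[(a)] $x_t+\alpha\in\{0,1\}$ and $f(s)=G(\alpha+s)-\alpha-s$, with $q\ge3$ and $\beta=\beta_s$. Put $k=2$, $v=\alpha(1-\alpha)$ and $\kappa=(2\alpha-1)/(2v)$.
\item[(b)] $x_t=\pm1$ and $f(s)=\tanh s-s$. Put $k=3$, $v=1$ and $\kappa=\frac13$.
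\end{itemize}
In both cases $f(s)=-\kappa s^k+O(|s|^{k+1})$ and $f'(s)=O(|s|^{k-1})$. Let
$$
\rho=n^{-1/(2k)}\log n,\qquad N=n^{2k/(k+1)},\qquad Y_t=n^{1/(k+1)}A_t.
$$
Call the time $t$ \emph{settled} if $|s_t|\le4\rho$ and $|s_t-A_{t-1}|\le n^{-0.49}$. This is an $\mathcal F_{t-1}$-measurable condition. At a settled time,
$$
f(s_t)=f(A_{t-1})+O(\rho^{k-1}n^{-0.49})=-\kappa A_{t-1}^k(1+O(\rho))+o(n^{-k/(k+1)}).
$$
Hence, by \eqref{Aid}, uniformly over settled times,
\begin{equation}\label{drift}
\begin{aligned}
N\,E(Y_t-Y_{t-1}\mid\mathcal F_{t-1})&=-2\kappa Y_{t-1}^k(1+o(1))+o(1),\\
N\,E((Y_t-Y_{t-1})^2\mid\mathcal F_{t-1})&=4v+o(1).
\end{aligned}
\end{equation}
Also, $|Y_t-Y_{t-1}|\le CN^{-1/2}$ at all times.

We use the standard diffusion approximation \cite[Chapter 7, Theorem 4.1]{EK}. It says that adapted processes converge weakly to a well-posed diffusion with continuous coefficients, provided that their initial laws converge, their jumps tend to zero, and their conditional drifts and variances converge to those coefficients, locally uniformly and with probability tending to one. Thus, as long as the times are settled, $Y$ with time measured in units of $N$ converges to \eqref{sde2} in case (a) and to \eqref{sde3} in case (b). In case (a) we use this only up to the first passage below a fixed level.

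\section{Proof of Theorem \ref{potts}}\label{pf1}

We first treat a two-valued walk. Here $N=n^{4/3}$ and $\rho=n^{-1/4}\log n$.

\begin{proposition}\label{passage}
Consider an adapted sequence of zeros and ones that starts from $n$ ones. Let $S_t$ be $\frac1n$ times the number of ones in $I_t$, and suppose that the conditional probability of a one at time $t$ is $G(S_t)+O(\delta^2)$. Fix $y\in(\frac1q,\alpha)$. There is a random time $\tau$, with $\tau/N$ converging in law to $\mathcal T$, such that with probability tending to one
$$
S_t>y\ \text{ for } t\le\tau,\qquad S_t<y\ \text{ for }\tau+Cn/\rho\le t\le n^3.
$$
\end{proposition}

\begin{proof}
Subtracting $\alpha$ from each term puts us in case (a), with $S_t=\alpha+s_t+O(\frac1n)$. Until the last paragraph we work on $\mathcal E$. By \eqref{Gfacts}, $f(s)\le-cs^2$ for $\frac12(y+\frac1q)\le\alpha+s\le1$. Since $\rho^2=\delta\log n$, Lemma \ref{comp} gives $s_t\le\rho$ for $t_1\le t\le n^3$, where $t_1=Cn/\rho=o(N)$.

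We next show that, for a small constant $c_0$,
\begin{equation}\label{sub}
s_t\ge\underline s_t:=\frac{c_0}{1+t/n},\qquad 1\le t\le2t_1+1.
\end{equation}
For $t\le n$ we have
$$
s_t\ge(1-\alpha)\Big(1-\frac tn\Big)+\frac1n\sum_{1\le u<t}(s_u+f(s_u))-2\delta,
$$
and $s+f(s)\ge cs$ on $[0,1]$. By induction, the first term keeps $s_t$ above a positive constant for $t\le n/2$, and after that the sum does. For $t>n$, assume \eqref{sub} at earlier times. The map $s+f(s)$ is increasing, and $f(s)\ge-Cs^2$. By convexity, the average of $\underline s_u$ over $I_t$ is at least $\underline s_t+\underline s_t^2/(2c_0)$. Also $\underline s_u\le2\underline s_t$ on $I_t$. So \eqref{avg} gives
$$
s_t\ge\underline s_t+\Big(\frac1{2c_0}-4C\Big)\underline s_t^2-2\delta\ge\underline s_t,
$$
because $c_0$ is small and $\underline s_t\ge c\rho$.

Let $\tau$ be the first time $t\ge2t_1$ with $A_t\le-2\rho$. Apply Lemma \ref{slave}, with $\gamma=C\rho^2$, from time $t_1$ to the first time $t'$ at which $s<-3\rho$ (or to $n^3$). It gives $|s_t-A_{t-1}|\le C\rho^2$ on $[2t_1,t']$. Consequently $s_t\ge-3\rho$ up to time $\tau\wedge n^3$, and all times in $[2t_1,\tau\wedge n^3]$ are settled. By \eqref{sub}, $Y_{2t_1}\ge c\rho n^{1/3}\to\infty$. If $\tau\le n^3$, then $s\le-\rho$ throughout $I_\tau$, so Lemma \ref{comp} gives $S_t<y$ from time $\tau+Cn/\rho$ on.

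It remains to find the law of $\tau$. Stop the process at the first unsettled time after $2t_1$; w.o.p.\ this changes nothing before $\tau\wedge n^3$. By \eqref{drift} and Taylor's formula, there is a $K_0$ such that the conditional mean increment of $-1/Y$ is at most $-c/N$ whenever $|Y|\ge K_0$. Let $K>K_0$ be an integer. Optional stopping gives three estimates.
\begin{itemize}
\item The expected time to descend from $Y_{2t_1}$ to $K$ is at most $CN/K$.
\item From $-K$, the probability of returning to $-K_0$ before $\tau$ is at most $K_0/K+o(1)$.
\item From $-K$, the expected time until this return or $\tau$ is at most $CN/K$.
\end{itemize}
The time to go from $K$ to $-K$, divided by $N$, converges in law to the corresponding passage time of \eqref{sde2}. Thus $\tau/N$ is tight. Letting $K\to\infty$ shows that $\mathcal T<\infty$ a.s.\ and that $\tau/N$ converges in law to $\mathcal T$.
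\end{proof}

The passage time from 1 to 0 is positive, and it has no atoms because the diffusion has a density at fixed times. It is an independent summand of $\mathcal T$, so $\mathcal T$ has the same two properties.

We return to the Potts chain. Jensen's inequality and Taylor's formula give
\begin{equation}\label{jensen}
-\frac Cn-C\max_{j,l\ne i}|S^j_t-S^l_t|^2\le g_i(S_t)-G(S^i_t)\le\frac Cn.
\end{equation}
In particular, Lemma \ref{comp} applies on $\mathcal E$ to each $S^i$, with $\Gamma=G+2\delta$.

\medskip\noindent\emph{The upper bound.}
At the uniform point, the derivative of $g$ acts on vectors with zero sum as multiplication by $\beta_s/q<1$. So we can fix $\epsilon>0$ with $\frac1q+\epsilon<\alpha$, and $\theta<1$, such that
\begin{equation}\label{dob}
\|g(S_t)-g(S_t')\|\le\theta D_t/n\quad\text{if all coordinates of $S_t,S_t'$ are at most }\tfrac1q+\epsilon.
\end{equation}

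We claim that there is a constant $K$ such that, on $\mathcal E$, all colors but at most one satisfy $S^j_t\le\frac1q+\epsilon$ for $Kn\le t\le n^3$. The exceptional color is determined by time $Kn$. To see this, fix a small $\eta>0$. By Lemma \ref{comp}, $S^i_t\le\alpha+\eta$ for all $i$ and all $t\ge K_1n$, for some constant $K_1$. Let $t_0=(K_1+3)n$.

If every color is at most $\alpha-\eta$ throughout $I_{t_0}$, then Lemma \ref{comp} gives the claim. Otherwise $S^i_u>\alpha-\eta$ for some $i$ and some $u\in I_{t_0}$. On $I_u$, the quantity $\alpha+\eta-G(S^i)$ is nonnegative and changes by at most $C/n$ per step. By \eqref{avg} and \eqref{jensen}, its average there is at most $3\eta$. It is therefore at most $C\sqrt\eta$, and so $S^i\ge\alpha-C\sqrt\eta>\frac12$ throughout $I_u$. The other colors are then below $\frac12$ throughout $I_u$, and Lemma \ref{comp} applies to them with $x=\frac12$. This proves the claim.

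From time $Kn$ on, \eqref{jensen} and the monotonicity of $G$ allow us to dominate the indicator of the exceptional color by a walk as in Proposition \ref{passage}, whose probability of a one is $G(S_t)+C/n$. Fix $t'<t''<t$, and let $\mathcal G$ be the event that all colors are at most $\frac1q+\epsilon$ throughout $I_{t''N}$. Uniformly in the initial configuration,
$$
P(\mathcal G)\ge P(\mathcal T\le t')-o(1).
$$
For the stationary chain, $P(\mathcal G)$ does not depend on $t''$, so it tends to 1. By Lemma \ref{comp}, on $\mathcal G\cap\mathcal E$ all colors stay below $\frac1q+\epsilon$ up to time $n^3$. Lemma \ref{contr} and \eqref{dob} now couple our chain with the stationary one, and give $\limsup d_n(tn^{1/3})\le P(\mathcal T>t')$. Let $t'\uparrow t$.

\medskip\noindent\emph{The lower bound.}
Start with every site colored 1. By \eqref{Gfacts}, $\beta_s(1-\alpha)/(q-1)=1/(q\alpha)<1$. Choose $y\in(\frac1q+\epsilon,\alpha)$ and $\theta'<1$ with $\beta_s(1-G(y))/(q-1)<\theta'$. Put $\Delta_t=\max_{j,l\ne1}|S^j_t-S^l_t|$. Let $\tau'$ be the first time at which $S^1_t\le y$ or $\Delta_t>2\delta/(1-\theta')$. For $u<\tau'$ and $j,l\ne1$,
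$$
|g_j(S_u)-g_l(S_u)|\le\beta_s\max\{g_j(S_u),g_l(S_u)\}\,\Delta_u\le\theta'\Delta_u .
$$
Hence on $\mathcal E$ we have $\Delta_t\le\theta'\max_{u<t}\Delta_u+2\delta\le2\delta/(1-\theta')$ for $t\le\tau'\wedge n^3$. So, on $\mathcal E$ and up to time $n^3$, only the condition $S^1_t\le y$ can trigger $\tau'$.

By \eqref{jensen}, the indicator of color 1 satisfies the hypothesis of Proposition \ref{passage} before $\tau'$. Redefine it from $\tau'$ on so that it continues to do so. The proposition shows that $S^1>y$ up to time $tN$ with probability at least $P(\mathcal T>t)-o(1)$. We saw above that $S^1\le y$ with probability $1-o(1)$ in the stationary chain. Thus $\liminf d_n(tn^{1/3})\ge P(\mathcal T>t)$. \hfill$\square$

\section{Proof of Theorem \ref{ising}}\label{pf2}

Call the colors $\pm1$ and take $x_t=\xi_t$. Then $p_t=\tanh s_t$, so we are in case (b), with $N=n^{3/2}$ and $\rho=n^{-1/6}\log n$. The next lemma will convert weak convergence into convergence in total variation.

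\begin{lemma}\label{smooth}
Let $\Delta\ge1$. Let $z,z'$ be windows such that, for every $j\le n$, the sums of their last $j$ entries differ by at most $\Delta$. Then for $T\ge3n$,
$$
\|Q^T(z,\cdot)-Q^T(z',\cdot)\|\le C(\Delta^2/T)^{1/4}+Cn\log n/T .
$$
\end{lemma}

\begin{proof}
Couple the first $n$ updates maximally. If $j$ disagreements have occurred in $[1,t-1]$, a new one occurs at time $t$ with probability at most $\frac12|s_t-s_t'|\le(\frac\Delta2+j)/n$. So the expected number of disagreements in $[1,n]$ is at most $(e-1)\Delta/2\le\Delta$.

After time $n$ we modify the second chain. We move its probability of choosing $+1$ toward that of the first chain, as far as possible but by at most $\eta$, and then couple maximally. A disagreement now has probability at most $(D_t/n-\eta)_+$. The true probabilities are bounded away from 0 and 1, so up to time $T$ the modified chain has relative entropy at most $C\eta^2T$ with respect to the true one. By Pinsker's inequality, the modification costs at most $C\eta\sqrt T$ in total variation.

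Let $M_t=\frac1n\sum_{u=t-n+1}^t(u+n-1-t)1_{\{x_u\ne x_u'\}}$. Then $M_{t-1}\le D_t$, and as in \eqref{Aid},
$$
E(M_t-M_{t-1}\mid\mathcal F_{t-1})\le(D_t/n-\eta)_+-D_t/n\le-\min\{\eta,M_{t-1}/n\}.
$$
The function $\psi(h)=h/\eta+2n\log(1+nh)$ is concave, and $\psi'(h)\ge1/\min\{\eta,h/n\}$ for $h\ge1/n$. Positive values of $M$ are at least $1/n$. So $\psi(M_t)$ has drift at most $-1$ until $M$ vanishes. The expected time that this takes is at most $E\psi(M_n)\le\Delta/\eta+5n\log n$. Once $M_{t-1}=0$, the chains agree on $I_t$ and hence forever. By Markov's inequality, the distance in the lemma is at most
$$
C\eta\sqrt T+C(\Delta/\eta+n\log n)/T.
$$
Take $\eta=\Delta^{1/2}T^{-3/4}$.
\end{proof}

Since $\tanh s\le s-cs^3$ on $[0,1]$, Lemma \ref{comp} shows that on $\mathcal E$ we have $|s_t|\le\rho$ for $t_1\le t\le n^3$, where $t_1=Cn/\rho^2=o(N)$. Now apply Lemma \ref{slave} with $\gamma=C\rho^3$. It follows that w.o.p.\ every $t\in[2t_1,n^3]$ is settled, and that $Z_t$ is \emph{flat}, in the sense that
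$$
\Big|\sum_{u=t-j+1}^tx_u-jA_t\Big|\le n^{0.6},\qquad j\le n .
$$
By \eqref{drift} and Jensen's inequality, $a_t=EY_t^2$ satisfies $a_t-a_{t-1}\le(C-ca_{t-1}^2)/N$ in this range. Hence
\begin{equation}\label{tight}
EY_t^2\le C\big(1+N/(t-2t_1)\big),\qquad 2t_1<t\le n^3,
\end{equation}
uniformly in the initial configuration.

The same differential inequality for \eqref{sde3} shows that $\{\Pi_t(y,\cdot)\}_{y\in\mathbb R}$ is tight for each $t>0$. The diffusion also has a positive, jointly continuous transition density. These two facts give Doeblin's condition, so $\Psi(\infty)=0$ and $\pi$ is the only invariant law. With Scheff\'e's lemma and the semigroup property, they also give the continuity of $\Psi$. Finally, $\Psi(0+)=1$ because $\pi$ has no atoms.

In the stationary chain, $Y_0$ is tight by \eqref{tight}, and each of its limit laws is invariant for \eqref{sde3}. So the stationary process $Y$ converges to the stationary diffusion.

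\medskip\noindent\emph{The lower bound.}
Condition the stationary chain on $Y_0\in J$, where $J$ is an interval. Total variation is lower semicontinuous under weak convergence, so
$$
\liminf d_n(t\sqrt n)\ge\|\pi(\cdot\mid J)\Pi_t-\pi\|.
$$
Shrink $J$ to a point $y$ and take the supremum over $y$.

\medskip\noindent\emph{The upper bound.}
Take any sequence of initial configurations, and let $0<t_0<t$. By \eqref{tight}, we may pass to a subsequence along which $Y_{t_0N}$ converges in law, to $\nu$ say. Then $Y_{rN}$ converges in law to $\nu_r=\nu\Pi_{r-t_0}$ for $r>t_0$.

Fix $\epsilon>0$. Choose a bounded continuous probability density $F$ with respect to $\pi$ such that $\|\nu_t-F\pi\|\le\epsilon$. Choose $h\in(0,t-t_0)$ so small that $\|\nu_{t-h}-F\pi\|\le2\epsilon$, and that $E|F(Y(0))-F(Y(h))|\le\epsilon$ for the stationary diffusion. Let $\mu_F$ be the probability measure on windows proportional to $F(Y)\mu$. Its normalizing constant tends to 1. Under $\mu_F$, the window is flat w.o.p., and $Y$ converges in law to $F\pi$.

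We can therefore couple $Z_{(t-h)N}$ with a sample from $\mu_F$ so that, with probability at least $1-2\epsilon-o(1)$, both are flat and their values of $Y$ differ by $o(1)$. Lemma \ref{smooth} then applies with $\Delta=o(n^{3/4})$ and $T=hN$. It shows that the law of $Z_{tN}$ is within $2\epsilon+o(1)$ of $\mu_FQ^{hN}$.

By Proposition \ref{inv}, the density of $\mu_FQ^{hN}$ with respect to $\mu$ is $1+o(1)$ times $E_\mu(F(Y_0)\mid Z_{hN})$. Hence $\|\mu_FQ^{hN}-\mu_F\|\le\epsilon+o(1)$. Lastly,
$$
\|\mu_F-\mu\|\to\|F\pi-\pi\|\le\|\nu_t-\pi\|+\epsilon\le\Psi(t-t_0)+\epsilon.
$$
Thus $\limsup d_n(t\sqrt n)\le\Psi(t-t_0)+4\epsilon$. Let $\epsilon$ and $t_0$ tend to 0. \hfill$\square$

\section{Proof of Theorem \ref{low}}\label{pf3}

Again $x_t=\xi_t=\pm1$, and now $p_t=\tanh(bs_t)$. The maximal coupling of two copies preserves the coordinatewise order. Since $b(1-m^2)<1$, we can fix $\epsilon>0$ so small that $m_0=m-2e^b\epsilon$ is positive and $b\cosh^{-2}(bm_0)<1$. Let $\mathcal W_+$ be the set of windows whose last $j$ entries have sum at least $mj-\epsilon n$, for every $j\le n$. Let $\mathcal W_-=-\mathcal W_+$. We call these two sets the \emph{wells}.

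By Stirling's formula, the $\mu$-probability that the spins sum to $ny$ is proportional to $(1+o(1))(1-y^2)^{-1/2}e^{n(by^2/2-\phi(y))}$, locally uniformly in $(-1,1)$. Laplace's method shows that the mean spin concentrates at $\pm m$, and that for bounded $j$ of the same parity as $n$,
\begin{equation}\label{laplace}
\mu\Big(\sum_u\sigma_u=j\Big)\sim\sqrt{\frac{1-b(1-m^2)}{2\pi n}}\;e^{-nH}.
\end{equation}
Since $\mu$ is uniform on level sets, Hoeffding's inequality for sampling without replacement gives $\mu(\mathcal W_\pm)\to\frac12$.

We record a consequence of the mirror image of Lemma \ref{comp}. It uses only the lower bounds in the definition of $\mathcal E$.
\begin{itemize}
\item[$(*)$] On $\mathcal E$, if $s\ge1/\log n$ throughout $I_t$ for some $t\in[n,n^2]$, then $s$ stays positive and the chain enters $\mathcal W_+$ within $n\log n$ further updates.
\end{itemize}

\begin{lemma}\label{wells}
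\noindent i. Started in $\mathcal W_+$, the chain w.o.p.\ avoids $\mathcal W_-$ up to time $n^3$. Two copies started in $\mathcal W_+$ can be coupled to agree from time $n\log^2n$ on, with probability $1-o(1)$.

\noindent ii. There is a sequence $L_n=e^{o(n)}$, with $L_n\ge n^2$, such that from any initial window the chain visits a well by time $L_n$, with probability $1-o(1)$.
\end{lemma}

\begin{proof}
i. On $\mathcal E$, for $1\le t\le n$,
$$
m-s_t\le\epsilon+2\delta+\frac bn\sum_{1\le u<t}(m-s_u)_+ .
$$
Gronwall's inequality gives $s_t\ge m_0$ for $t\le n$, and Lemma \ref{comp} extends this to $t\le n^3$. The map $\tanh(b\,\cdot)$ is a contraction on $[m_0,1]$, so Lemma \ref{contr} applies.

ii. For $t\ge n$, let $\bar s_t=\frac1n\sum_{I_t}p_u$ and $e_t=p_t-p_{t-n+1}$. Then $\bar s_{t+1}=\bar s_t+e_t/n$, and $|s_t-\bar s_t|\le\delta$ on $\mathcal E$. Consider the bounded quantity $\Phi_t=\frac1n\sum_{I_t}\phi(p_u)-\frac b2\bar s_t^2$. Since $\phi'(p_t)=bs_t$ and $\phi''\ge1$, on $\mathcal E$ we have
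$$
n(\Phi_{t+1}-\Phi_t)\le\phi(p_t)-\phi(p_{t-n+1})-b\bar s_te_t\le2b\delta-\tfrac12e_t^2 .
$$
So in one of the next $\log n$ sweeps, $\frac1n\sum e_t^2\le C/\log n$. During that sweep $s$ varies by at most $\epsilon_n=C/\sqrt{\log n}$. Let $t_0\ge n$ be the first time at which $s$ varies by at most $\epsilon_n$ on $I_{t_0}$. Then $t_0\le2n\log n$ on $\mathcal E$. By symmetry, we may suppose that $s\ge-\epsilon_n$ on $I_{t_0}$.

Modify the chain by adding $\eta=C'\epsilon_n$ to the conditional mean of the $2n$ updates starting at $t_0$. The modified law has relative entropy $O(n\eta^2)=o(n)$ with respect to the true one. Under it, w.o.p.,
$$
s_t\ge\frac1n\sum_{u\in I_t}\tanh(bs_u)+\frac\eta n\#\{u\in I_t:u\ge t_0\}-\delta,\qquad t_0\le t\le t_0+2n.
$$
Gronwall's inequality gives $s_t\ge-C\epsilon_n$ in this range, with $C$ independent of $C'$. If $C'$ is large, the display then gives $s\ge\epsilon_n$ on $I_{t_0+2n}$. By $(*)$, the modified chain w.o.p.\ visits a well by time $n^2$.

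An event of modified probability at least $\frac12$ has true probability at least $e^{-2(D+\log2)}$, where $D$ is the relative entropy. So the true chain visits a well by time $n^2$ with probability at least $e^{-o(n)}$, uniformly in the initial window. Repeating the attempt proves the claim.
\end{proof}

A \emph{transition} from $\mathcal W_-$ to $\mathcal W_+$ is a pair of consecutive visits to $\mathcal W_-\cup\mathcal W_+$, the first in $\mathcal W_-$ and the second in $\mathcal W_+$. Let $\omega_n$ be the long-run number of such transitions per update.

\begin{proposition}\label{flux}
One has $\omega_n\sim1/(2nT_n)$.
\end{proposition}

\begin{proof}
Let $j_0\in\{0,1\}$ have the parity of $n-1$, and let $\chi_t$ be the indicator that the entries of $Z_t$ sum to more than $j_0$. Let $J_t$ be the indicator that the first well visited at or after time $t$ is $\mathcal W_+$, and put $h(z)=E_zJ_0$.

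Between consecutive visits to the wells, the sum of $(\chi_t-\chi_{t-1})J_t$ telescopes. It equals 1 for a transition from $\mathcal W_-$ to $\mathcal W_+$, and 0 in every other case. By the ergodic theorem, $\omega_n=E\big((\chi_0-\chi_{-1})h(Z_0)\big)$ in the stationary chain.

Let $V=(\xi_u)_{u\in I_0}$. Then $\chi_0-\chi_{-1}$ equals $\frac12(\xi_0-\xi_{-n})$ if $V$ has sum $j_0$, and it vanishes otherwise. Proposition \ref{inv} therefore gives the exact formula
\begin{equation}\label{exact}
\omega_n=\tfrac14\cosh^{-2}(bj_0/n)\;P\Big(\sum V=j_0\Big)\;\bar E\big(h(V,+1)-h(V,-1)\big),
\end{equation}
where under $\bar E$ the word $V$ is uniform among the words with sum $j_0$. The probability in \eqref{exact} is asymptotic to the right-hand side of \eqref{laplace}. It remains to show that
\begin{equation}\label{infl}
\sqrt n\,\bar E\big(h(V,+1)-h(V,-1)\big)\to\frac{2\lambda}{\sqrt{2\pi(b-1)}}.
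\end{equation}

Run the chain from the uniform word $V$ followed by $x_0=+1$, $-1$ or $0$. Call the three laws $P^+$, $P^-$ and $P^0$. Under each of them, Hoeffding's and Gronwall's inequalities give $|s_t|\le C\delta$ for $1\le t\le n$, w.o.p. So no well is visited before time $n$, and we may replace $J_0$ by $J_n$, which does not involve $x_0$.

Under $P^0$, let $X_n(r)$, for $r\ge-1$, be the partial sum process with $X_n(0)=0$, time scaled by $n$, and increments $x_u/\sqrt n$ for $u\le0$ and $(x_u-p_u)/\sqrt n$ for $u\ge1$. The choice $x_0=\pm1$ shifts $s_t$ by $\pm\frac1n$ for $1\le t<n$ and has no later effect. The logarithm of the probability of choosing $x$ is $bsx-\log(2\cosh bs)$. Hence the likelihood ratio of $P^\pm$ to $P^0$ is $\exp(\pm bX_n(1)/\sqrt n+O(1/n))$. The exponent is bounded and $E^0X_n(1)^2\le1$, so the left-hand side of \eqref{infl} equals
\begin{equation}\label{score}
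2b\,E^0\big(X_n(1)J_n\big)+o(1).
\end{equation}

By the invariance principles for sampling without replacement and for martingales, $X_n$ converges to a process $X$ that is a Brownian bridge on $[-1,0]$ and an independent Brownian motion on $[0,\infty)$. By Gronwall's inequality, $\sqrt n\,s_{rn}$ converges jointly with $X_n$, uniformly on compact sets, to the solution of
$$
U(r)=X(r)-X(r-1)+b\int_{(r-1)_+}^rU(r')\,dr',\qquad r\ge0 .
$$
The function $be^{-\lambda r}$ is a probability density on $[0,1]$. So, by the key renewal theorem \cite[Chapter XI]{F}, $e^{-\lambda r}U(r)$ converges a.s.\ to a positive multiple of
\begin{align*}
\Xi&=b\int_0^\infty e^{-\lambda r}\big(X(r)-X(r-1)\big)dr\\
&=\int_0^\infty e^{-\lambda r}dX(r)+\int_0^1w(r)\,dX(r-1),
\end{align*}
where $w(r)=\frac b\lambda(1-e^{-\lambda r})$. We have $w'=b-\lambda w$, $w(0)=0$ and $w(1)=1$. Integrating $w'$ and $ww'$ gives $\int_0^1w=\frac{b-1}\lambda$ and $\int_0^1w^2=\frac{b(b-1)}{\lambda^2}-\frac1{2\lambda}$. Therefore
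\begin{equation}\label{moments}
\operatorname{Var}\Xi=\frac1{2\lambda}+\int_0^1w^2-\Big(\int_0^1w\Big)^2=\frac{b-1}{\lambda^2},\qquad
\operatorname{Cov}(\Xi,X(1))=\frac1b .
\end{equation}

We claim that the sign of $\Xi$ decides which well is reached. Fix $R$, and then a large $K$. With probability close to 1, $U\operatorname{sgn}\Xi>R$ on $[K-1,K]$. With probability tending to 1, no well is visited by time $Kn$. Put $\gamma=\frac{1+b}2$ and $c_1=\frac{b-1}4$. Choose $c_0>0$ such that $(1-\frac1n)\tanh(bs)-c_1s\ge\gamma s$ on $[0,c_0]$. By the maximal form of Azuma's inequality, outside an event of probability $C\sum_{j\ge0}e^{-cR^2\gamma^{2j}}$ we have
$$
\Big|\sum_{u\in I_t}(x_u-p_u)\Big|\le c_1R\gamma^j\sqrt n\qquad\text{for } j\ge0,\ \ (K+j)n\le t<(K+j+1)n .
$$
If also $s\ge R/\sqrt n$ on $I_{Kn}$, then induction gives $s_t\ge R\gamma^{j+1}/\sqrt n$ for these $t$, as long as $R\gamma^j/\sqrt n\le c_0$. After that $(*)$ applies, so $J_n=1$. The negative case is symmetric.

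Letting $R\to\infty$, we see that $(X_n(1),J_n)$ converges in law to $(X(1),1_{\{\Xi>0\}})$. By uniform integrability and \eqref{moments}, the expression \eqref{score} converges to
$$
2b\,\frac{\operatorname{Cov}(\Xi,X(1))}{\sqrt{2\pi\operatorname{Var}\Xi}}=\frac{2\lambda}{\sqrt{2\pi(b-1)}}.
$$
This is \eqref{infl}. Substituting it and \eqref{laplace} into \eqref{exact} proves the proposition.
\end{proof}

We now complete the proof of the theorem. Let $\tau$ be the hitting time of $\mathcal W_-$. For the chain started with all spins $+1$, put $a(t)=P(\tau>t)$ and $\Theta=E\tau$. The set $\mathcal W_-$ is decreasing, so $P_z(\tau>t)\le a(t)$ for every $z$. Hence $a(t+t')\le a(t)a(t')$. Since $a(2\Theta)\le\frac12$, the variables $\tau/\Theta$ are uniformly integrable.

By Lemma \ref{wells}(i), $P_z(\tau>t)=a(t)+o(1)$, uniformly in $t$ and in $z\in\mathcal W_+$. Thus $E_z\tau\sim\Theta$ uniformly on $\mathcal W_+$. By symmetry, $\omega_n\sim1/(2\Theta)$, and so Proposition \ref{flux} gives $\Theta\sim nT_n$. In particular, $L_n=o(\Theta)$.

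Apply the strong Markov property at the first visit to a well after time $t$. By Lemma \ref{wells}(ii), this gives
$$
a(t+t')\ge a(t+L_n)a(t')-o(1).
$$
So every limit law of $\tau/\Theta$ is memoryless with mean 1, and hence is exponential. It follows that, on the time scale $\Theta$, the label of the last well visited converges to the symmetric two-state Markov chain with jump rate 1. The first well is reached in time $o(\Theta)$, from any initial window.

Let $\mu_\pm=\mu(\cdot\mid\mathcal W_\pm)$. For $z\in\mathcal W_+$ and $L_n\le T\le2L_n$, Lemma \ref{wells}(i) shows that $Q^T(z,\cdot)$ is within $o(1)$ of $\mu_+Q^T$. The latter measure is at most $\mu/\mu(\mathcal W_+)$, and it gives mass $o(1)$ to $\mathcal W_-$ because $T=o(\Theta)$. Since $\mu(\mathcal W_\pm)\to\frac12$, it is within $o(1)$ of $\mu_+$.

Apply this fact and its mirror image at the first visit to a well after time $t\Theta-2L_n$. The law of $Z_{t\Theta}$ is then within $o(1)$ of $a_+\mu_++(1-a_+)\mu_-$, where $|a_+-\frac12|\le\frac12e^{-2t}+o(1)$. Equality holds, up to $o(1)$, when the chain starts in a well. Since $\mu$ is within $o(1)$ of $\frac12(\mu_++\mu_-)$, we conclude that $d_n(tT_n)\to\frac12e^{-2t}$. \hfill$\square$

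\end{document}
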